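\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
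\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Shafarevich--Tate groups of symmetric squares of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct \'etale torsors under the symmetric square of the $n$-torsion of a
family of elliptic curves with rational base. From these we obtain, for every odd
$n$, infinitely many semistable elliptic curves over $\Q$ whose symmetric square
has an element of order $n$ in its Shafarevich--Tate group. It follows that every
prime $p\geq 5$ divides the modular degree of infinitely many semistable elliptic
curves whose mod $p$ representation is surjective and admits no level lowering.
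\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $E$ be an elliptic curve over $\Q$. For each prime $p$, let
$H^1_f(\Q,\Sym^2T_pE\otimes\Q_p/\Z_p)$ be the Selmer group of Bloch and Kato
\cite{BK}. Its quotient by its maximal divisible subgroup is the $p$-part of the
Shafarevich--Tate group $\Sha(\Sym^2E)$, which plays the role of a class group in
the formula for $L(\Sym^2E,2)$. This paper concerns the problem of deciding which
primes $p$ can divide the order of this group as $E$ varies.

By the work of Wiles and Taylor \cite{Wiles,TW}, this is closely related to a
problem on congruences between modular forms. Suppose that $E$ is semistable, with
conductor $N$ and minimal discriminant $\Delta$, and that $E[p]$ is irreducible.
If $p$ divides $\ord_q\Delta$ for some $q\mid N$, Ribet's theorem \cite{Ribet}
gives a congruence modulo $p$ between the newform $f_E$ and a form of smaller
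level, and $p$ divides the modular degree of $E$. It is easy to arrange this. When
$p$ divides none of these exponents, the congruences which remain are with other
newforms of level $N$, and they are the ones measured by $\Sha(\Sym^2E)$. The
Cohen--Lenstra type heuristics of Watkins \cite{Watkins} (see also \cite{RW})
predict that they occur for every $p$. To our knowledge, examples have so far come
only from computation, and hence for finitely many $p$.

For class groups of imaginary quadratic fields, the corresponding problem was solved
by Nagell \cite{Nagell}, using elements whose norm is an $n$-th power; see also
\cite{Yamamoto}. In geometric terms, one specializes an \'etale torsor over a curve
at points close to a point where it is trivial \cite{GL,BG}. To proceed in this way
for the symmetric square, one needs a family of elliptic curves $\cE$ carrying a
geometrically non-trivial \'etale $\Sym^2\cE[n]$-torsor which is defined over $\Q$.
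The difficulty is that the base of the family must keep infinitely many rational
points as $n$ grows.

We start from the Legendre family, and allow the torsor to ramify at the two
conjugate fibers with $j$-invariant $0$. At these fibers, complex multiplication by
$\sqrt{-3}$ provides Galois invariant residues for all $n$ at once. Since there are
only two such fibers, the ramification is killed by a cover of genus zero. The
involutions of the $\lambda$-line change the sign of the torsor, and this forces it
to be trivial around each cusp, over $\Q$ and not only over $\Qb$. The construction
is carried out in Theorem~\ref{thm:main}. Its specializations live on Frey curves
whose invariant $c_4$ is an $n$-th power, and they give the following two results.

\begin{theorem}
\label{thm:intro}
Let $n>1$ be an odd integer. There are infinitely many semistable elliptic curves
$E/\Q$ such that $\Sha(\Sym^2E)$ contains an element of order $n$, and such that
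the Galois representation on $E[p]$ is surjective for all primes $p\mid n$.

More precisely, there is a constant $\kappa>0$, depending only on $n$, such that
for all large $X$ there are at least $\kappa X^{1/n}$ such curves, with distinct
$j$-invariants, whose minimal models satisfy $|c_4|\leq X$.
\end{theorem}

\begin{theorem}
\label{thm:congruence}
Let $p\geq 5$ be a prime. There are infinitely many semistable elliptic curves
$E/\Q$, of conductor $N$ and minimal discriminant $\Delta$, such that:
\begin{enumerate}
\item the Galois representation on $E[p]$ is surjective, and $p\nmid\ord_q\Delta$
for every prime $q\mid N$;
\item $f_E$ is congruent, modulo a prime above $p$, to another newform in
$S_2(\Gamma_0(N))$;
\item $p$ divides the modular degree of $E$.
\end{enumerate}
\end{theorem}

Our curves have multiplicative reduction at $p$. A version of
Theorem~\ref{thm:congruence} in level prime to $p$ is given in
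Corollary~\ref{cor:flat}, and an application to obstructed deformation problems in
Corollary~\ref{cor:obstructed}. The method does not settle the analogous problem for
the group $\Sha(E)$ itself, and it produces only cyclic subgroups. We return to
these points, and to earlier work, in Section~\ref{ss:remarks}.


\section{Symmetric squares}
\label{s:sym}

Throughout the paper, $n>1$ is an odd integer, $G_F$ is the absolute Galois group of
a field $F$, and cohomology of schemes is \'etale cohomology. If $E$ is an elliptic
curve over a $\Z[\frac1{2n}]$-scheme, we put
$$
M_E=\Sym^2E[n].
$$
This is a locally constant sheaf of free $\Z/n\Z$-modules of rank $3$. The
automorphism $-1$ of $E$ acts trivially on it. Hence, if $E'$ is a quadratic twist
of $E$, the local isomorphisms between $E'$ and $E$, which are given up to sign,
define an isomorphism $M_{E'}\simeq M_E$. We treat it as an identification.

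Let $e_n$ be the Weil pairing, and let $\End^0$ denote endomorphisms of trace zero.
Since $n$ is odd, sending $xy\in M_E$ to the map
$z\mapsto y\otimes e_n(x,z)+x\otimes e_n(y,z)$ gives an isomorphism
\begin{equation}
\label{eq:ad}
M_E\simeq \End^0(E[n])\otimes\mu_n,
\end{equation}
compatible with isomorphisms of elliptic curves. By means of the trace form,
$\End^0(E[n])$ is therefore the Cartier dual of $M_E$.

Let $W$ be the free $\Z/n\Z$-module with basis $w_0,w_1$. We shall use the elements
\begin{equation}
\label{eq:matrices}
g_0=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
g_1=\begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad
g_\infty=(g_0g_1)^{-1}=\begin{pmatrix}1&-2\\2&-3\end{pmatrix}
\end{equation}
of $\SL(W)$. They generate $\SL(W)$, because $2$ is invertible modulo $n$.

\begin{lemma}
\label{lem:linear}
Let $M=\Sym^2W$. For $s\in\{0,1,\infty\}$ the module $M^{g_s}$ is free of rank one.
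The sequence
\begin{equation}
\label{eq:linear}
0\longrightarrow M\stackrel{\alpha}{\longrightarrow}
\bigoplus_{s\in\{0,1,\infty\}}(g_s-1)M\stackrel{\beta}{\longrightarrow}M
\longrightarrow 0
\end{equation}
is exact, where $\alpha(m)=((g_s-1)m)_s$ and
$\beta(z_0,z_1,z_\infty)=z_0+g_0z_1+g_0g_1z_\infty$.
\end{lemma}

\begin{proof}
The operator $g_0-1$ sends $w_0^2$, $w_0w_1$, $w_1^2$ to $0$, $2w_0^2$,
$4w_0w_1+4w_0^2$. Its kernel is thus spanned by $w_0^2$, and its image is $w_0W$.
The matrices $g_1$ and $-g_\infty$ are conjugate to $g_0$ in $\GL_2(\Z)$, and they
fix $w_1$ and $w_\infty=w_0+w_1$ respectively. So for each $s$ the kernel of $g_s-1$
is spanned by $w_s^2$, and its image is $w_sW$, of order $n^2$.

It follows that $\alpha$ is injective. The image of $\beta$ contains $w_0W$ and
$g_0(w_1^2)\in w_1^2+w_0W$, so $\beta$ is surjective. We have $\beta\alpha=0$ because
$g_0g_1g_\infty=1$. The three terms have orders $n^3$, $n^6$ and $n^3$, which gives
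exactness in the middle.
\end{proof}

The passage from Galois cohomology to modular forms rests on the following theorem
of Wiles and Taylor--Wiles.

\begin{theorem}
\label{thm:RT}
Let $p\geq5$ be a prime, and let $E/\Q$ be a semistable elliptic curve with minimal
discriminant $\Delta$, such that the representation $\bar\rho$ on $E[p]$ is
surjective. Let $N_0$ be the product of the primes $q$ such that
$p\nmid\ord_q\Delta$. Let $\cR$ be the universal $\Z_p$-algebra for those
deformations of $\bar\rho$ which have cyclotomic determinant, are unramified outside
$pN_0$, are unipotent on inertia at the primes $q\neq p$ dividing $N_0$, and at $p$
are finite flat if $p\nmid N_0$ and ordinary if $p\mid N_0$.

Then $\cR$ is reduced, and finite free over $\Z_p$. The homomorphisms
$\cR\to\Qb_p$ correspond bijectively to the newforms of weight $2$ on
$\Gamma_0(N_0)$, with coefficients in $\Qb_p$, whose residual representation is
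$\bar\rho$.
\end{theorem}

\begin{proof}
This is the case $\Sigma=\emptyset$ of \cite[Theorem~3.42]{DDT}; the Hecke algebra
occurring there is described in \cite[\S3.3]{DDT}. The minimal level is $N_0$
because $E[p]$ is finite at a prime $q$ exactly when $p\mid\ord_q\Delta$
\cite[\S\S2.9, 4.1]{Serre87}.
\end{proof}


\section{Geometric symmetric square torsors}
\label{s:geometric}

Let $R=\Z[\frac1{6n}]$ and $Y=\PP^1_R\setminus\{0,1,\infty\}$, with coordinate
$\lambda$. Let $\cE\to Y$ be the Legendre curve
$$
y^2=x(x-1)(x-\lambda),
$$
and put $\cM=M_{\cE}$. We call $0$, $1$, $\infty$ the cusps, and we take
$t_0=\lambda$, $t_1=1-\lambda$, $t_\infty=1/\lambda$ as parameters at them. Let
$D\subset Y$ be the divisor $\lambda^2-\lambda+1=0$, along which $j(\cE)=0$, and let
$U=Y\setminus D$.

Let $\omega$ be a primitive cube root of unity. We define binary forms
$A,B\in\Z[u,v]$ of degree $n$ by
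\begin{equation}
\label{eq:AB}
(u+v\omega)^n=A(u,v)+B(u,v)\,\omega .
\end{equation}
Taking norms gives
\begin{equation}
\label{eq:norm}
A^2-AB+B^2=(u^2-uv+v^2)^n.
\end{equation}
By \eqref{eq:AB} and its conjugate, $A$ and $B$ have no common zero in any geometric
fiber of $\PP^1_R$. So $(u:v)\mapsto\lambda=B/A$ defines a finite morphism
$\psi:\PP^1_R\to\PP^1_R$. Over $R[\omega]$, in the coordinates
$(u+v\omega)/(u+v\bar\omega)$ and $(1+\lambda\omega)/(1+\lambda\bar\omega)$, it is
the $n$-th power map. Thus $\psi$ is geometrically a cyclic cover of degree $n$,
\'etale outside $D$ and totally ramified above $D$. We put $Y'=\psi^{-1}(Y)$ and
$U'=\psi^{-1}(U)$. For a ring $k$ we write $k((t))=k[[t]][1/t]$.

\begin{theorem}
\label{thm:main}
There is a class $c\in H^1(U,\cM)$ with the following properties.
\begin{enumerate}
\item For each cusp $s$, the pullback of $c$ to $\Q((t_s))$ is zero, and so is its
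pullback to $\Z_q((t_s))$ for every prime $q\nmid 6n$.
\item The class $\psi^*c$ extends to a class $c'\in H^1(Y',\psi^*\cM)$.
\item The image of $c'$ in $H^1(Y'_{\Qb},\psi^*\cM)$ has order $n$, and
$\pi_1(Y'_{\Qb})$ acts on $\psi^*\cE[n]$ with image $\SL_2(\Z/n\Z)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Cohomology classes in the symmetric square whose residues are extra endomorphisms of
a fiber go back to Flach \cite{Flach} and Mildenhall \cite{Mildenhall}, where the
endomorphism is a Frobenius. Higher Chow cycles on $\cE\times\cE$ with boundary in
fibers with complex multiplication are used in the theory of higher Green's
functions \cite{Mellit,Sreekantan}. We do not need these cycles, since $c$ can be
obtained directly from the monodromy of $\cE$. In the proof of (1), an involution is
used to show that an arithmetic class vanishes once its geometric image does. This
device is applied to cup products on hyperelliptic curves in \cite{BCG}.
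\end{remark}

The proof of Theorem~\ref{thm:main} requires three lemmas. Let
$P\subset H^1(U_{\Qb},\cM)$ be the subgroup of classes whose restriction to the
inertia group at each cusp is zero. If $\xi\in D(\Qb)$, the inertia group at $\xi$ is
canonically $\widehat\Z(1)$, and it acts trivially on $\cM$. By \eqref{eq:ad},
restriction to this group is a homomorphism
$$
\res_\xi:H^1(U_{\Qb},\cM)\longrightarrow\Hom(\widehat\Z(1),\cM_\xi)
=\End^0(\cE_\xi[n]).
$$

\begin{lemma}
\label{lem:residue}
We have $H^0(U_{\Qb},\cM)=0$, and the residues give a $G_\Q$-equivariant isomorphism
$$
P\longrightarrow\bigoplus_{\xi\in D(\Qb)}\End^0(\cE_\xi[n]).
$$
\end{lemma}

\begin{proof}
Equivariance holds because all the maps involved are canonical. For the other
assertions we may work on $U(\C)$. Its fundamental group is generated by loops
$\gamma_0,\gamma_1,\gamma_\infty$ around the cusps and $\delta,\delta'$ around the
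two points of $D$, with the single relation
$\gamma_0\gamma_1\gamma_\infty\delta\delta'=1$. The loops $\delta,\delta'$ act
trivially on $\cE[n]$. By the classical description of the monodromy of the Legendre
family, the loops and a basis of a fiber $W$ of $\cE[n]$ can be chosen so that
$\gamma_s$ acts by the matrix $g_s$ of \eqref{eq:matrices}. The vanishing of $H^0$ is
then the injectivity of $\alpha$ in Lemma~\ref{lem:linear}.

A cocycle is the same thing as a tuple $(z_0,z_1,z_\infty,m,m')$ of values on the
five generators such that
$$
z_0+g_0z_1+g_0g_1z_\infty+m+m'=0.
$$
Its class lies in $P$ if and only if $z_s\in(g_s-1)M$ for all $s$, and its residues
are given by $m$ and $m'$. Since $\beta$ is surjective, every pair $(m,m')$ occurs.
If $m=m'=0$, then $(z_0,z_1,z_\infty)$ lies in the kernel of $\beta$, hence in the
image of $\alpha$, and the cocycle is a coboundary.
\end{proof}

For each cusp $s$ there is an involution $\iota_s$ of $\PP^1$ which fixes $s$ and
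exchanges the other two cusps, namely
$$
\iota_0(\lambda)=\frac{\lambda}{\lambda-1},\qquad
\iota_1(\lambda)=\frac1\lambda,\qquad
\iota_\infty(\lambda)=1-\lambda .
$$
Each of them exchanges the two points of $D(\Qb)$. The curve $\iota_s^*\cE$ is the
quadratic twist of $\cE$ by $1-\lambda$, $\lambda$, $-1$ respectively. Hence
$\iota_s^*\cM=\cM$, and $\iota_s$ acts on the cohomology of $\cM$ over $U_\Q$, over
$U_{\Qb}$ and over $\Q((t_s))$.

\begin{lemma}
\label{lem:cusp}
Let $s$ be a cusp, let $F=\Q((t_s))$, and let $I\subset G_F$ be the inertia group.
Every class in $H^1(F,\cM)$ whose restriction to $I$ is zero is fixed by $\iota_s$.
\end{lemma}

\begin{proof}
Let $F_0$ be the fixed field of $\iota_s$ in $F$, and let $I_0\subset G_{F_0}$ be its
inertia group. The extension $F/F_0$ is quadratic, and both fields have residue field
$\Q$. The invariant $j(\cE)$ lies in $F_0$ and has a pole, so it is the $j$-invariant
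of a Tate curve $E_0/F_0$. Over $F$, the curve $\cE$ is a quadratic twist of $E_0$,
and so $\cM=M_{E_0}$. An isomorphism between two curves with this $j$-invariant is
unique up to sign. Therefore the action of $\iota_s$ on $H^1(F,\cM)$ is the natural
action of $\Gal(F/F_0)$ on $H^1(F,M_{E_0})$.

The subgroup $\mu_n$ of the Tate curve gives inclusions
$\mu_n^{\otimes2}\subset M_{E_0}^{I_0}\subset M_{E_0}^{I}$. They are equalities,
since the last module has order $n$ by Lemma~\ref{lem:linear}. A class which
restricts to zero on $I$ is thus inflated from $H^1(G_F/I,M_{E_0}^{I_0})$. As
$G_F/I=G_{F_0}/I_0$, it is the restriction of a class in $H^1(F_0,M_{E_0})$, and it
is fixed by $\Gal(F/F_0)$.
\end{proof}

The last lemma takes care of integrality.

\begin{lemma}
\label{lem:integral}
Every class in $H^1(U_\Q,\cM)$ extends to $U$. For each cusp $s$ and each prime
$q\nmid 6n$, the map $H^1(\Z_q((t_s)),\cM)\to H^1(\Q_q((t_s)),\cM)$ is injective.
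\end{lemma}

\begin{proof}
The complement of $U$ in $\PP^1_R$ is finite \'etale over $R$. Its generic points
have characteristic zero, so $\cM$ is tamely ramified along it. By the specialization
theorem for the tame fundamental group \cite[Exp.~XIII, \S2]{SGA1}, the monodromy
group of $\cM$ is the same on all geometric fibers of $U\to\Spec R$. In particular
$H^0(U_{\F_q},\cM(-1))=0$ for $q\nmid 6n$, by Lemma~\ref{lem:residue}. The
restriction of a class in $H^1(U_\Q,\cM)$ to the inertia group at the generic point
of $U_{\F_q}$ is a homomorphism which is invariant under the decomposition group,
that is, an element of $H^0(U_{\F_q},\cM(-1))$. So the corresponding torsor is
unramified at all points of codimension one of the regular scheme $U$. It extends to
$U$ by purity of the branch locus \cite[Exp.~X, \S3]{SGA1}.

Write $t=t_s$. By Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1}, every connected
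finite \'etale cover of $\Z_q((t))$ is dominated by one of the form
$\mathcal O((t^{1/e}))$, where $q\nmid e$ and $\mathcal O$ is the ring of integers of
a finite unramified extension of $\Q_q$. These covers remain connected over
$\Q_q((t))$. Hence $G_{\Q_q((t))}$ surjects onto the fundamental group of
$\Z_q((t))$, and the second assertion is the injectivity of inflation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi\in D(\Qb)$. The curve $\cE_\xi$ has $j$-invariant $0$, and the action on its
tangent space identifies its endomorphism ring with $\Z[\omega]\subset\Qb$. Since
$(2\xi-1)^2=-3$, there is a unique endomorphism $\phi_\xi$ of $\cE_\xi$ which acts on
the tangent space by $2\xi-1$. It has trace zero and degree $3$. In particular it
does not kill $\cE_\xi[p]$ for any prime $p$, so its image in $\End^0(\cE_\xi[n])$
has order $n$. By Lemma~\ref{lem:residue} there is a unique $\bar c\in P$ such that
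$$
\res_\xi(\bar c)=\phi_\xi\qquad\text{for both }\xi\in D(\Qb),
$$
and $\bar c$ has order $n$.

For $\sigma\in G_\Q$ we have $\sigma(\phi_\xi)=\phi_{\sigma\xi}$, as one sees on
tangent spaces. So $\bar c$ is fixed by $G_\Q$. Since $H^0(U_{\Qb},\cM)=0$, the
Hochschild--Serre spectral sequence gives an isomorphism
\begin{equation}
\label{eq:HS}
H^1(U_\Q,\cM)\simeq H^1(U_{\Qb},\cM)^{G_\Q}.
\end{equation}
By Lemma~\ref{lem:integral}, $\bar c$ therefore comes from a class $c\in H^1(U,\cM)$.

We now prove (1). Let $s$ be a cusp. For $\xi\in D(\Qb)$ we have
$\iota_s(\xi)=1-\xi$, so $\phi_{\iota_s\xi}$ acts on the tangent space of
$\cE_{\iota_s\xi}$ by $-(2\xi-1)$. Any isomorphism
$\cE_{\iota_s\xi}\simeq\cE_\xi$ over $\Qb$ thus carries $\phi_{\iota_s\xi}$ to
$-\phi_\xi$. The class $\iota_s^*\bar c$ lies in $P$, because $\iota_s$ permutes the
cusps, and we have just seen that it has the same residues as $-\bar c$. By
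Lemma~\ref{lem:residue} and \eqref{eq:HS},
$$
\iota_s^*c=-c\qquad\text{in }H^1(U_\Q,\cM).
$$
On the other hand, since $\bar c\in P$, Lemma~\ref{lem:cusp} shows that the pullback
of $c$ to $\Q((t_s))$ is fixed by $\iota_s$. This pullback is killed by $2$ and by
the odd integer $n$, so it is zero. It is then also zero over $\Q_q((t_s))$, and
hence over $\Z_q((t_s))$ by Lemma~\ref{lem:integral}.

For (2), note that by \eqref{eq:norm} the complement of $U'$ in $Y'$ is the
horizontal divisor $u^2-uv+v^2=0$. As $\psi$ has ramification index $n$ along this
divisor, the residues of $\psi^*c$ are the elements $n\phi_\xi=0$. So $\psi^*c$
extends to the regular scheme $Y'$, again by purity.

For (3), observe that $\pi_1(U'_{\Qb})$ is a normal subgroup of $\pi_1(U_{\Qb})$,
with cyclic quotient $C$ generated by the inertia group at a point of $D$. This
inertia group acts trivially on $\cE[n]$. So the two fundamental groups act on
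$\cE[n]$ with the same image, which is $\SL_2(\Z/n\Z)$. In particular
$H^0(U'_{\Qb},\psi^*\cM)=0$. The kernel of
$$
\psi^*:H^1(U_{\Qb},\cM)\longrightarrow H^1(U'_{\Qb},\psi^*\cM)
$$
is $H^1(C,H^0(U'_{\Qb},\psi^*\cM))=0$. Hence $\psi^*\bar c$ has order $n$. Since it
is the restriction of $c'$, this completes the proof.
\end{proof}


\section{Specialization to Frey curves}
\label{s:arithmetic}

In this section we evaluate the class $c'$ at rational points of $Y'$. For a finite
set $S$ of primes, $G_S$ denotes the Galois group of the maximal extension of $\Q$
unramified outside $S$ and infinity. Our coefficients have odd order, so their
cohomology in positive degree vanishes at the real place.

\begin{definition}
If $M$ is a finite $G_S$-module of odd order and $i\in\{1,2\}$, we let
$$
\Sha^i_S(M)=\ker\Bigl(H^i(G_S,M)\longrightarrow\bigoplus_{q\in S}H^i(\Q_q,M)\Bigr).
$$
\end{definition}

We use thin sets in the sense of \cite[Chapter~9]{SerreMW}. A thin subset of
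$\PP^1(\Q)$ contains $O(H)$ points of height at most $H$ \cite[\S9.7]{SerreMW}.

\begin{theorem}
\label{thm:specialization}
There are an integer $k_0\geq5$ and a thin set $\Theta\subset\PP^1(\Q)$, depending
only on $n$, with the following property. Let $u,v$ be coprime positive integers such
that
\begin{equation}
\label{eq:conditions}
u\equiv-1\pmod 4,\qquad (6n)^{k_0}\mid v,\qquad (u:v)\notin\Theta .
\end{equation}
Put $a=A(u,v)$ and $b=B(u,v)$, let $S$ be the set of primes dividing $ab(a-b)$, and
let $E$ be the curve $y^2=x(x-a)(x-b)$. Then:
\begin{enumerate}
\item $E$ is a semistable elliptic curve, whose minimal model has invariants
$$
c_4=(u^2-uv+v^2)^n,\qquad \Delta=2^{-8}\bigl(ab(a-b)\bigr)^2 .
$$
Its set of bad primes is $S$, and contains all primes dividing $6n$.
\item The Galois representation on $E[p]$ is surjective for every prime $p\mid n$.
\item The group $\Sha^1_S(\Sym^2E[n])$ contains an element of order $n$.
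\end{enumerate}
\end{theorem}

\begin{remark}
For $n=5$, for instance, the curves in question are given by
$$
a=u^5-10u^3v^2+10u^2v^3-v^5,\qquad b=5u^4v-10u^3v^2+5uv^4-v^5 .
$$
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:specialization}]
We first choose $k_0$. Let $Z\to U_\Q$ be the finite \'etale torsor with class $c$,
and let $\overline Z\to\PP^1_\Q$ be the associated map of smooth projective curves.
By Theorem~\ref{thm:main}(1), $Z$ has a section over $\Q((\lambda))$. This means that
$\overline Z$ has a rational point above $\lambda=0$ at which the map is \'etale. By
the inverse function theorem, for each prime $q$ the image of $\overline Z(\Q_q)$
contains a neighborhood of $0$. We may therefore choose $k_0\geq5$ such that, for all
$q\mid 6n$, the class $c$ vanishes at every $\lambda\in U(\Q_q)$ with
$\ord_q\lambda\geq k_0$.

Next we choose $\Theta$. Fix a geometric point of $Y'_\Q$, and identify the fiber of
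$\psi^*\cE[n]$ at this point with $W$. A cocycle $z$ representing $c'$, together with
the action on $W$, gives a homomorphism
$$
\theta:\pi_1(Y'_\Q)\longrightarrow\Sym^2W\rtimes\GL(W).
$$
By Hilbert's irreducibility theorem \cite[\S9.2]{SerreMW}, there is a thin set
$\Theta$, containing all rational points outside $Y'_\Q$, such that the decomposition
group of any rational point not in $\Theta$ has the same image under $\theta$ as
$\pi_1(Y'_\Q)$. In particular, $ab(a-b)\neq0$ under the conditions
\eqref{eq:conditions}.

To prove (1), note that \eqref{eq:AB} gives
\begin{equation}
\label{eq:expansion}
a\equiv u^n\pmod v,\qquad b\equiv nu^{n-1}v\pmod{v^2}.
\end{equation}
So $a\equiv-1\pmod4$, and $b$ is divisible by $32$ and by $6n$. A prime of
$\Z[\omega]$ dividing both $a$ and $b$ would divide $u+v\omega$ and $u+v\bar\omega$,
hence $3v$, hence $v$, and therefore also $u$. Thus $\gcd(a,b)=1$. These are the
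standard conditions under which the Frey curve $E$ is semistable, with minimal
invariants $c_4=a^2-ab+b^2$ and $\Delta=2^{-8}(ab(a-b))^2$; see
\cite[\S4.1]{Serre87}. The formula for $c_4$ follows from \eqref{eq:norm}.

Put $\lambda=b/a=\psi(u:v)$. The curve $E$ is the quadratic twist of $\cE_\lambda$ by
$a$. By Theorem~\ref{thm:main}(3), and because the determinant is the cyclotomic
character, $\pi_1(Y'_\Q)$ surjects onto $\GL(W)$. By the choice of $\Theta$, the
representation of $G_\Q$ on $\cE_\lambda[n]$ is surjective. For $p\mid n$, the image
$\Gamma$ of $G_\Q$ acting on $E[p]$ thus satisfies
$\{\pm1\}\cdot\Gamma=\GL_2(\F_p)$. Then $\Gamma$ contains the commutator subgroup
$\SL_2(\F_p)$, which contains $-1$. This proves (2).

For (3), let $c_E\in H^1(\Q,M_E)$ be the value of $c'$ at $(u:v)$. It is also the
value of $c$ at $\lambda$, which lies in $U(\Q)$ since $D$ has no rational point.
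Suppose that $dc_E=0$ for some integer $d$. Then there is $m\in\Sym^2W$ such that
$dz(g)=gm-m$ for all $g$ in the decomposition group of $(u:v)$. This relation depends
only on $\theta(g)$, so it holds on all of $\pi_1(Y'_\Q)$. Hence $dc'=0$, and
$n\mid d$ by Theorem~\ref{thm:main}(3). So $c_E$ has order $n$.

It remains to examine $c_E$ at each prime $q$. If $q\notin S$, then $q\nmid6n$ and
$(u:v)$ is a $\Z_q$-point of $Y'$. So $c_E$ is unramified at $q$ by
Theorem~\ref{thm:main}(2). If $q\mid6n$, then $\ord_q\lambda\geq k_0$ by
\eqref{eq:expansion}, and $c_E$ vanishes over $\Q_q$ by the choice of $k_0$. Finally,
let $q\in S$ with $q\nmid6n$. Then $q$ divides exactly one of $b$, $a-b$ and $a$, so
there is a cusp $s$ such that $t_s(\lambda)$ is a non-zero element of $q\Z_q$. The
morphism $\lambda:\Spec\Q_q\to U$ then factors through $\Spec\Z_q((t_s))$, by
evaluation of power series. By Theorem~\ref{thm:main}(1), $c_E$ vanishes over $\Q_q$.
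Thus $c_E\in\Sha^1_S(M_E)$.
\end{proof}


\subsection{Elements of order $n$ in Shafarevich--Tate groups}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $E$ and $S$ be as in Theorem~\ref{thm:specialization}, let $p$ be a prime
dividing $n$, and put $r=\ord_pn$ and $\mathcal A=\Sym^2T_pE\otimes\Q_p/\Z_p$. As the
representation on $E[p]$ is surjective, $H^0(\Q,\mathcal A)=0$. Hence
$H^1(\Q,\Sym^2E[p^r])$ injects into $H^1(\Q,\mathcal A)$, and the $p$-part of $c_E$
gives an element of order $p^r$ of the latter group. It is zero at the primes of $S$,
which include $p$. At the other primes both the class and the module are unramified,
and for such a module the Bloch--Kato condition is the unramified condition. So this
element lies in $H^1_f(\Q,\mathcal A)$.

The group $H^1_f(\Q,\mathcal A)$ is finite. Indeed, $E$ has no complex
multiplication, so $H^1_f(\Q,V)=0$ for $V=\End^0(T_pE\otimes\Q_p)$, by
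\cite[Theorem~B]{NT}. We have $V^*(1)=\Sym^2T_pE\otimes\Q_p$, and neither $V$ nor
$V^*(1)$ has Galois invariants. Global duality then gives
$$
\dim H^1_f(\Q,V)-\dim H^1_f(\Q,V^*(1))
=\dim D_{\mathrm{dR}}(V)/\mathrm{Fil}^0-\dim H^0(\mathbb R,V)=1-1=0.
$$
So $H^1_f(\Q,\mathcal A)$ has corank zero, and it is the $p$-part of
$\Sha(\Sym^2E)$. Letting $p$ vary, we obtain an element of order $n$.

The number of coprime pairs $1\leq u,v\leq H$ satisfying the two congruences in
\eqref{eq:conditions} is at least a positive constant times $H^2$ for large $H$, and
$O(H)$ of them lie in $\Theta$. For these pairs $0<c_4\leq H^{2n}$. A given
$j$-invariant arises from at most $6n$ pairs, because $j\circ\psi$ has degree $6n$.
Taking $H=X^{1/2n}$ gives the quantitative statement.
\end{proof}

The obstructions to deforming a representation $\bar\rho$ of $G_S$ with fixed
determinant lie in $H^2(G_S,\ad^0\bar\rho)$ \cite{Mazur}. The subgroup
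$\Sha^2_S(\ad^0\bar\rho)$ is the part of this space which no local computation
detects. Poitou--Tate duality, \eqref{eq:ad} and Theorem~\ref{thm:specialization}
with $n=p$ give the following.

\begin{corollary}
\label{cor:obstructed}
For every odd prime $p$, there are infinitely many semistable elliptic curves $E/\Q$
such that the representation $\bar\rho$ on $E[p]$ is surjective and
$\Sha^2_S(\ad^0\bar\rho)\neq0$, where $S\ni p$ is the set of bad primes of $E$.
\end{corollary}


\subsection{Congruences between newforms of optimal level}

From now on $n=p\geq5$ is prime. We need two more lemmas.

\begin{lemma}
\label{lem:sieve}
Among the curves of Theorem~\ref{thm:specialization}, there are infinitely many such
that $p\nmid\ord_q\Delta$ for all $q\in S$. There are also infinitely many such that
$p\mid\ord_p\Delta$ and $p\nmid\ord_q\Delta$ for all $q\in S\setminus\{p\}$.
\end{lemma}

\begin{proof}
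Choose $k,l\geq k_0$ with $k\equiv1\pmod p$, and with $l\equiv1\pmod p$ for the first
assertion and $l\equiv-1\pmod p$ for the second. Put $v_0=6^kp^l$ and $m=6pv_0$. We
consider only pairs $(u,v)\equiv(-1,v_0)\pmod m$. They satisfy the congruences in
\eqref{eq:conditions}, and $u$ is prime to $6p$. By \eqref{eq:expansion}, $a$ and
$a-b$ are prime to $6p$, while $b$ has valuations $k$, $k$, $l+1$ at $2$, $3$, $p$.
So the valuations of $\Delta$ at these primes are $2k-8$, $2k$, $2l+2$. Modulo $p$
they are $-6$, $2$, $4$ in the first case and $-6$, $2$, $0$ in the second, as
required.

Let $\Phi=AB(A-B)$. For a prime $q\nmid6p$, call $(u,v)$ \emph{$q$-bad} if
$q\mid\gcd(u,v)$ or $q^p\mid\Phi(u,v)$. If $(u,v)$ is not $q$-bad for any such $q$,
then $u$ and $v$ are coprime, and for $q\in S$ not dividing $6p$ we have
$\ord_q\Delta\in\{2,4,\dots,2(p-1)\}$. Since $\Theta$ is thin and $j\circ\psi$ is
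non-constant, it suffices to show that a positive proportion of the pairs in
$[1,H]^2$ lie in our congruence class and are not $q$-bad for any $q\nmid 6p$.

Cubing \eqref{eq:AB} and subtracting the conjugate identity gives
$$
3(\omega-\bar\omega)\,\Phi(u,v)=(u+v\omega)^{3p}-(u+v\bar\omega)^{3p}.
$$
So $\Phi$ has $3p$ distinct zeros on $\PP^1(\overline\F_q)$. By Hensel's lemma, the
pairs with $q\nmid\gcd(u,v)$ and $q^p\mid\Phi(u,v)$ lie in a union of at most $3p$
lattices of index $q^p$ in $\Z^2$. The $q$-bad pairs therefore have density
$\beta_q\leq q^{-2}+3pq^{-p}<1$, and the product
$\eta=m^{-2}\prod_{q\nmid6p}(1-\beta_q)$ is positive. For fixed large $Q$, the Chinese
remainder theorem gives at least $(\eta+o(1))H^2$ pairs in $[1,H]^2$ which lie in our
class and are not $q$-bad for any $q\leq Q$. In particular $\Phi(u,v)\neq0$ for these
pairs.

At most $H^2\sum_{q>Q}q^{-2}$ of them fail to be coprime. For a coprime pair, the
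integers $a$, $b$, $a-b$ are pairwise coprime, as we saw in the proof of
Theorem~\ref{thm:specialization}, and they are non-zero and of size $O(H^p)$. So
$q^p\mid\Phi(u,v)$ forces $q=O(H)$. A lattice of index $q^p$ contains
$O(H^2q^{-p}+1)$ coprime pairs in $[1,H]^2$. Indeed, consecutive such pairs, ordered
by slope, form with the origin non-overlapping triangles of area at least $q^p/2$.
The number of coprime pairs which are $q$-bad for some $q>Q$ is thus
$$
O\Bigl(H^2\sum_{q>Q}q^{-p}+H\Bigr),
$$
with a constant depending only on $p$. If $Q$ is large enough, at least
$\eta H^2/2$ pairs remain for all large $H$.
\end{proof}

\begin{lemma}
\label{lem:twoforms}
Let $E$ be one of the curves of Lemma~\ref{lem:sieve}, and let $\bar\rho$ and $N_0$
be as in Theorem~\ref{thm:RT}. There are at least two newforms of weight $2$ on
$\Gamma_0(N_0)$ with residual representation $\bar\rho$.
\end{lemma}

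\begin{proof}
Write $\ad^0=\End^0(E[p])$, and let $h^i$ denote the dimension of $H^i$ over $\F_p$.
The tangent space of $\cR/p\cR$ is the Selmer group $H^1_L(\Q,\ad^0)$, where $L_q$ is
the subspace of unramified classes for $q\neq p$, and $L_p$ consists of the finite
flat classes if $p\nmid N_0$ and of the ordinary classes if $p\mid N_0$
\cite[\S2.7]{DDT}. We claim that
\begin{equation}
\label{eq:local}
\dim L_p\geq h^0(\Q_p,\ad^0)+1 .
\end{equation}
In the flat case equality holds \cite[Proposition~2.27]{DDT}. Suppose that
$p\mid N_0$. By the theory of the Tate curve, $\bar\rho|_{G_{\Q_p}}$ is an unramified
twist of a non-split extension of $\F_p$ by $\mu_p$. Hence $h^0(\Q_p,\ad^0)=0$. The
strictly upper triangular matrices form a submodule $\mathfrak n\simeq\mu_p$ of
$\ad^0$, and the composition factors of $\ad^0/\mathfrak n$ are $\F_p$ and
$\F_p(-1)$. So the map $H^1(\Q_p,\mathfrak n)\to H^1(\Q_p,\ad^0)$ has a source of
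dimension $2$ and a kernel of dimension at most $1$. Its image consists of upper
triangular deformations with unchanged diagonal characters, and so lies in $L_p$.
This proves \eqref{eq:local}.

By \eqref{eq:ad} the Cartier dual of $\ad^0$ is $M_E$, and neither module has
$G_\Q$-invariants. For $q\neq p$ we have $\dim L_q=h^0(\Q_q,\ad^0)$, and
$h^0(\mathbb R,\ad^0)=1$. The formula of Greenberg and Wiles
\cite[\S2.3]{DDT} now reads
$$
h^1_L(\Q,\ad^0)-h^1_{L^\perp}(\Q,M_E)=\dim L_p-h^0(\Q_p,\ad^0)-1\geq0 .
$$
The dual Selmer group $H^1_{L^\perp}(\Q,M_E)$ contains $\Sha^1_S(M_E)$, which is
non-zero by Theorem~\ref{thm:specialization}(3). So $H^1_L(\Q,\ad^0)\neq0$, and
$\cR\neq\Z_p$. Being reduced and finite free over $\Z_p$, the ring $\cR$ has at least
two homomorphisms to $\Qb_p$. We conclude by Theorem~\ref{thm:RT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
Let $E$ be as in the first assertion of Lemma~\ref{lem:sieve}. Then (1) holds, and
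$N_0=N$. By Lemma~\ref{lem:twoforms} there is a newform $g\neq f_E$ of level $N$ with
residual representation $\bar\rho$. For primes $q\nmid N$, the coefficients $a_q(g)$
and $a_q(f_E)$ both reduce to the trace of Frobenius on $\bar\rho$. For $q\mid N$,
including $q=p$, the representation $\bar\rho$ is ramified at $q$, and both
coefficients reduce to the eigenvalue of Frobenius on the line of inertia
coinvariants. So all Fourier coefficients of $g$ and $f_E$ are congruent, which
proves (2).

It follows that $p$ divides the congruence number of $f_E$. Since $p^2\nmid N$, a
theorem of Ribet \cite[Theorem~2.1]{ARS} says that this number has the same $p$-adic
valuation as the modular degree of the optimal curve isogenous to $E$. The latter
divides the degree of every non-constant morphism $X_0(N)\to E$ over $\Q$. This
proves (3).
\end{proof}

Applying Lemma~\ref{lem:twoforms} to the second family of Lemma~\ref{lem:sieve},
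for which $N_0=N/p$, we obtain a statement in level prime to $p$. The levels which
occur are unbounded, since only finitely many elliptic curves have a given conductor.

\begin{corollary}
\label{cor:flat}
For every prime $p\geq5$, there are infinitely many surjective representations
$\bar\rho:G_\Q\to\GL_2(\F_p)$, finite at $p$ and with squarefree Serre conductor
$N(\bar\rho)$, which arise from at least two newforms in
$S_2(\Gamma_0(N(\bar\rho)))$.
\end{corollary}


\subsection{General remarks about large primes in Shafarevich--Tate groups}
\label{ss:remarks}

It is expected that every prime divides the order of $\Sha(E)$ for some elliptic
curve $E/\Q$. This remains open. The known results which apply to all $p$ let another
parameter grow with $p$. Kloosterman \cite{Kloosterman} enlarges the ground field,
while Shnidman and Weiss \cite{SW} and Flynn and Shnidman \cite{FS} work over $\Q$
with abelian varieties of growing dimension. In Theorem~\ref{thm:intro}, the ground
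field is $\Q$ and the motive has rank $3$, whatever the value of $n$.

For the symmetric square, the work of Flach \cite{Flach}, Wiles \cite{Wiles} and
Diamond, Flach and Guo \cite{DFG} bounds or computes the Selmer group of a given
curve in terms of its modular degree. Weston \cite{Weston} uses this to bound the
obstructed primes of a given newform. Ray and Weston \cite{RW} fix $p$ and let the
curve vary, and relate the distribution of unobstructed curves to that of modular
degrees prime to $p$. These results do not show that the Selmer group is ever
non-trivial for a prescribed $p$. Our theorems do so, but only for a sparse set of
curves of composite conductor. They say nothing about the positive proportions
predicted in \cite{Watkins}.

The construction of Section~\ref{s:geometric} does not carry over to $\cE[p]$ in
place of its symmetric square. A non-zero residue at a smooth fiber $E_0$, defined
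over a field $k$, would then be an embedding of $\mu_p$ in $E_0$ over $k$. The curve
$E_0/\mu_p$ would have a $k$-rational point of order $p$. When $k$ has bounded degree
and $p$ is large, this is excluded by Merel's theorem \cite{Merel}.

Finally, for $n\geq5$ the Riemann--Hurwitz formula shows that a cover of genus zero
can have all its ramification indices divisible by $n$ above at most two points. This
is why we obtain a single class, and it leaves the following question open.

\begin{question}
Given an odd integer $n>1$ and an integer $r\geq2$, is there an elliptic curve $E/\Q$
such that $\Sha(\Sym^2E)$ contains $(\Z/n\Z)^r$?
\end{question}


\end{document}
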